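\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm, amssymb, amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{On the size of $A+\sqrt{2}A$: a proof by convex layers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For finite $A\subset\mathbb{R}$, Krachun and Petrov showed that $|A+\sqrt2A|\ge(1+\sqrt2)^2|A|-O(|A|^{1-\varepsilon})$. By peeling convex layers off two planar sets, we give a short and elementary proof of their theorem, with the explicit error term $100|A|^{1/2}$, whose order is optimal. The proof is self-contained. It uses neither Freiman's theorem, nor the Pl\"unnecke--Ruzsa inequalities, nor compressions, nor the continuous Brunn--Minkowski inequality.
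\end{abstract}

\section{Introduction}

Given a real number $\lambda$, one may ask how small the set $A+\lambda A=\{x+\lambda y: x,y\in A\}$ can be for a finite set $A\subset\mathbb{R}$ of given size. For coprime positive integers $p,q$, it is shown in \cite{Bukh} that $|A+\frac pqA|\ge(p+q)|A|-o(|A|)$, and in \cite{BS} the error term is reduced to a constant.

In \cite[Theorem 1]{KP} Krachun and Petrov proved that
\begin{equation}\label{eq:KP}
|A+\sqrt2A|\ge(1+\sqrt2)^2|A|-C|A|^{1-\varepsilon}
\end{equation}
for some absolute $C,\varepsilon>0$. Their tools are a discrete Pr\'ekopa--Leindler inequality, the Pl\"unnecke--Ruzsa inequalities and Freiman's theorem. In \cite{CL} this bound is extended to sums of two linear images of a subset of $\mathbb{Z}^d$, with the first tool replaced by compressions and the Brunn--Minkowski inequality. The sharp leading constant, with error $o(|A|)$, is found in \cite{KP2} for all algebraic integers $\lambda$ and in \cite{CL2} for all algebraic $\lambda$. In \cite{Yan} the theorem of \cite{CL} is combined with a discrete Brunn--Minkowski inequality of van Hintum, Keevash and Tiba to get the error term $O(|A|^{1-1/d})$, which gives $\varepsilon=1/2$ in \eqref{eq:KP}. Any number of summands is allowed in \cite{Yan2}. Each of these proofs of \eqref{eq:KP} depends on Freiman's theorem.

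The example to keep in mind, taken from \cite{KP}, is the set of numbers $x+y\sqrt2$ with integers $0\le x<N$ and $0\le y<L$. For this set $A$, with $N=\lceil\sqrt2L\rceil$, we have
\begin{align*}
|A+\sqrt2A|&\le(N+2L-2)(N+L-1)\\
&=(1+\sqrt2)^2NL+(N-\sqrt2L)^2-3N-4L+2\\
&\le(1+\sqrt2)^2|A|-6|A|^{1/2}+3.
\end{align*}
So $\varepsilon$ cannot exceed $1/2$. We give a direct proof of \eqref{eq:KP} with this exponent.

\begin{theorem}\label{main}
Every finite set $A\subset\mathbb{R}$ satisfies
\[
|A+\sqrt2A|\ge(1+\sqrt2)^2|A|-100|A|^{1/2}.
\]
\end{theorem}

In \cite{KP,CL} the set is placed in the plane and sliced by parallel lines, and Freiman's theorem serves to find a direction with few slices. We slice along nested convex polygons instead. There is then no direction to choose, and the number of slices does not enter the error term. Only their sizes matter, and these are easy to bound. The one fact about sumsets that we need is
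\begin{equation}\label{eq:line}
|U+W|\ge|U|+|W|-1
\end{equation}
for finite non-empty $U,W\subset\mathbb{R}$, and hence for subsets of two parallel lines. It holds because $U+\min W$ and $\max U+W$ share exactly one element.

Several ingredients have earlier sources. The induction in Section~\ref{sec:split} is a variant of the parity induction of \cite{KP}. Lemma~\ref{lm:plane} extends to convex curves an observation made for lines in \cite{KP} and \cite[Lemma 2.4]{CL}. Lemma~\ref{lm:boundary} is a known fact for non-collinear sets; see \cite{BMRSS}, where a planar Brunn--Minkowski inequality involving boundary points is also conjectured. Lemma~\ref{lm:BM} is modelled on the bound
\[
|X+Y|\ge(a+b-1)\left(\frac{|X|}a+\frac{|Y|}b-1\right)
\]
of \cite{GS}, for planar sets meeting exactly $a$ and $b$ lines of a given direction. Convex layers are a classical notion \cite{Chazelle}, and they are combined with Minkowski sums in \cite{SYan} to estimate the number of layers of a grid. We do not know of an earlier use of them for sums of dilates. None of these results is assumed below.

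In Section~\ref{sec:plane} we map $A$ to a planar set with few points on any convex curve. In Section~\ref{sec:BM} we prove a Brunn--Minkowski inequality for such sets, and in Section~\ref{sec:split} we obtain Theorem~\ref{main} by induction on $|A|$.

\section{Reduction to the plane}\label{sec:plane}

\begin{definition}
For a finite set $Z\subset\mathbb{R}^2$, let $\partial Z$ be the set of all points of $Z$ that are not in the interior of the convex hull $\conv Z$. The interior is taken in $\mathbb{R}^2$, so $\partial Z=Z$ if $Z$ is collinear.
\end{definition}

We use the standard embedding $r+s\sqrt2\mapsto(r+s\sqrt2,\,r-s\sqrt2)$ of $\mathbb{Q}(\sqrt2)$ in the plane, extended to a vector space over this field.

\begin{lemma}\label{lm:plane}
Let $A\subset\mathbb{R}$ be finite, and let $V\subset\mathbb{R}$ be its span over $\mathbb{Q}(\sqrt2)$. There is an injective additive map $\iota\colon V\to\mathbb{R}^2$ such that
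\[
|\partial Z|\le4|A+\sqrt2A|^{1/2}
\]
whenever $Z\subset\iota(A)$ or $Z\subset\iota(\sqrt2A)$.
\end{lemma}

\begin{proof}
Fix a basis of $V$ over $\mathbb{Q}(\sqrt2)$. For $v\in V$, let $\bar v\in V$ be obtained by replacing each coordinate $r+s\sqrt2$ of $v$, where $r,s\in\mathbb{Q}$, with $r-s\sqrt2$. The map $v\mapsto\bar v$ is additive and injective, and it sends $\sqrt2v$ to $-\sqrt2\bar v$. Put $\iota(v):=(v,\bar v)$. The set $\iota(\sqrt2A)$ is the image of $\iota(A)$ under the invertible linear map $\operatorname{diag}(\sqrt2,-\sqrt2)$, so it is enough to treat a non-empty set $Z\subset\iota(A)$.

The leftmost, highest, rightmost and lowest points of $\conv Z$ cut its boundary into at most four arcs, along each of which both coordinates are monotone. (If $\conv Z$ is a segment or a point, one arc suffices.) Let $P$ be the set of elements of $A$ that $\iota$ maps to one such arc. By monotonicity, the products $d\bar d$ with $d\in P-P$ are either all non-negative or all non-positive.

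Suppose that $x+\sqrt2y=x'+\sqrt2y'$ with $x,y,x',y'\in P$. Then $d:=x-x'$ and $t:=y'-y$ satisfy $d=\sqrt2t$, and so $d\bar d=-2t\bar t$. This forces $t\bar t=0$, whence $t=d=0$. Therefore
\[
|P|^2=|P+\sqrt2P|\le|A+\sqrt2A|.
\]
Adding the resulting bounds on $|P|$ over the arcs proves the lemma.
\end{proof}

\section{Discrete Brunn--Minkowski inequality}\label{sec:BM}

We first count the boundary points of a sumset. For a finite non-empty set $Z\subset\mathbb{R}^2$, put $p(Z):=|\partial Z|-1$ if $Z$ is collinear (in particular, if $|Z|=1$), and $p(Z):=|\partial Z|$ otherwise.

\begin{lemma}\label{lm:boundary}
For finite non-empty sets $X,Y\subset\mathbb{R}^2$ we have
\[
|\partial(X+Y)|\ge p(X)+p(Y).
\]
\end{lemma}

\begin{proof}
If $X+Y$ is collinear, this follows from \eqref{eq:line}, so suppose that it is not. For a unit vector $u$, let $Z^u$ be the set of points of $Z$ whose scalar product with $u$ is maximal. Then
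\[
\sum_u\bigl(|Z^u|-1\bigr)\ge p(Z),\quad\text{with equality if $Z$ is not collinear.}
\]
Indeed, if $Z$ is collinear, a normal to its line already contributes $|Z|-1$. Otherwise the non-zero terms correspond to the sides of $\conv Z$, and each counts the points of $Z$ on a side with one endpoint omitted. Since $(X+Y)^u=X^u+Y^u$, inequality \eqref{eq:line} gives
\[
|(X+Y)^u|-1\ge\bigl(|X^u|-1\bigr)+\bigl(|Y^u|-1\bigr).
\]
Now sum over $u$.
\end{proof}

\begin{lemma}\label{lm:BM}
Let $X,Y\subset\mathbb{R}^2$ be finite and non-empty. Suppose that $|\partial Z|\le M$ whenever $Z\subset X$ or $Z\subset Y$. Then
\[
|X+Y|\ge\left(\sqrt{|X|-1}+\sqrt{|Y|-1}\right)^2-2M.
\]
\end{lemma}

\begin{proof}
Put $X_1:=X$ and $X_{i+1}:=X_i\setminus\partial X_i$, and let $X_a$ be the last non-empty set in this sequence. Define $Y_1,\dots,Y_b$ in the same way, and let
\[
\alpha:=\frac1a\sum_{i=1}^ap(X_i)\le M,\qquad\beta:=\frac1b\sum_{j=1}^bp(Y_j)\le M.
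\]
The layers $\partial X_1,\dots,\partial X_a$ partition $X$, and among the sets $X_i$ only $X_a$ can be collinear. Hence $a\alpha\ge|X|-1$, and likewise $b\beta\ge|Y|-1$.

Consider a path $\gamma$ from $(1,1)$ to $(a,b)$ in which each step increases one coordinate by $1$. Since $X_{i+1}$ lies in the interior of $\conv X_i$, the set $X_{i+1}+Y_j$ lies in the interior of $\conv(X_i+Y_j)$, and the same is true of $X_i+Y_{j+1}$. So the sets $X_i+Y_j$ decrease along $\gamma$, and each step removes all of $\partial(X_i+Y_j)$. Thus the sets $\partial(X_i+Y_j)$ with $(i,j)\in\gamma$ are pairwise disjoint subsets of $X+Y$, and Lemma~\ref{lm:boundary} gives
\begin{equation}\label{eq:path}
|X+Y|\ge\sum_{(i,j)\in\gamma}\bigl(p(X_i)+p(Y_j)\bigr).
\end{equation}

We average \eqref{eq:path} over all paths. Let $r_i$ be the number of points of $\gamma$ with first coordinate $i$. The map $\gamma\mapsto(r_1,\dots,r_a)$ is a bijection onto the set of $a$-tuples of positive integers with sum $a+b-1$. By symmetry, each $r_i$ has average $(a+b-1)/a$. Similarly, each second coordinate occurs $(a+b-1)/b$ times on average. Therefore
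\[
|X+Y|\ge(a+b-1)(\alpha+\beta)\ge(a+b)(\alpha+\beta)-2M\ge\left(\sqrt{a\alpha}+\sqrt{b\beta}\right)^2-2M,
\]
where the last step is the Cauchy--Schwarz inequality.
\end{proof}

\section{Splitting by a subgroup}\label{sec:split}

Applied to $\iota(A)$ and $\iota(\sqrt2A)$, Lemma~\ref{lm:BM} gives only the constant $4$. To reach $(1+\sqrt2)^2$ we apply it with a first summand that is at most half as large.

\begin{lemma}\label{lm:split}
Every finite set $A\subset\mathbb{R}$ with $|A|\ge2$ has a partition into non-empty sets $A_0,A_1$ such that $A_0+\sqrt2A$ and $A_1+\sqrt2A$ are disjoint.
\end{lemma}

\begin{proof}
Translate $A$ so that $0\in A$, and let $G$ be the additive group generated by $A$. If $A\subset\sqrt2G$, then $G\subset\sqrt2G\subset2G$, which is impossible because $G\cong\mathbb{Z}^k$ for some $k\ge1$. So $A_0:=A\cap\sqrt2G$ and $A_1:=A\setminus\sqrt2G$ are both non-empty. The set $A_0+\sqrt2A$ lies in the group $\sqrt2G$, and $A_1+\sqrt2A$ lies outside it.
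\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $K:=(1+\sqrt2)^2=3+2\sqrt2$ and use induction on $n:=|A|$. If $n\le400$, then $100\sqrt n\ge5n$, and the claim follows from $|A+\sqrt2A|\ge n$. Let $n>400$. We may suppose that $|A+\sqrt2A|\le Kn$.

Take the partition from Lemma~\ref{lm:split}, labelled so that $m:=|A_0|\le n/2$. By Lemma~\ref{lm:plane}, we can apply Lemma~\ref{lm:BM} to $X=\iota(A_0)$ and $Y=\iota(\sqrt2A)$ with $M=4(1+\sqrt2)\sqrt n$. Since $n-1\ge2(m-1)$, we get
\begin{align*}
|A_0+\sqrt2A|&\ge(m-1)+2\sqrt2(m-1)+(n-1)-2M\\
&=(K-2)m+n-(1+\sqrt2)(8\sqrt n+2)\\
&\ge(K-2)m+n\left(1-\frac{20}{\sqrt n}\right)\\
&\ge Km-\frac{40m}{\sqrt n}.
\end{align*}
The last two steps use $\sqrt n>20$, and the last one also uses $n\ge2m$. The induction hypothesis for $A_1$ gives
\[
|A_1+\sqrt2A|\ge|A_1+\sqrt2A_1|\ge K(n-m)-100\sqrt{n-m}.
\]
The sets $A_0+\sqrt2A$ and $A_1+\sqrt2A$ are disjoint, and $\sqrt{n-m}\le\sqrt n-\frac m{2\sqrt n}$. Hence
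\[
|A+\sqrt2A|\ge Kn-\frac{40m}{\sqrt n}-100\sqrt n+\frac{50m}{\sqrt n}\ge Kn-100\sqrt n.\qedhere
\]
\end{proof}

\end{document}
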